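\documentclass[11pt]{amsart}
\usepackage{amsmath,enumerate,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\depth}{\operatorname{depth}}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The Frobenius functor and injective hulls]{Short proofs of Marley's theorems on the Frobenius functor and injective hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H10; Secondary 13A35, 13D45}
\keywords{Frobenius functor, injective hull, Gorenstein ring, canonical ideal}

\begin{abstract}
We give short proofs of two theorems of Marley: a description of the one-dimensional local rings over which the Frobenius functor preserves injective modules, and a Gorenstein criterion involving the modules $\Tor_i^R(R^f,E)$. Both are deduced from one statement about rings of depth zero, which follows from the descending chain condition and Nakayama's lemma. The rings are not assumed to be complete or $F$-finite, or to have a canonical module.
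\end{abstract}

\maketitle

\section{Introduction}

Let $(R,m)$ be a Noetherian local ring of prime characteristic $p$, and let $E$ be the injective hull of $R/m$. Write $R^f$ for the bimodule $R$ on which $r\in R$ acts by $r$ on the left and by $r^p$ on the right. The {\it Frobenius functor} is $F_R(-)=R^f\otimes_R-$. Over a Gorenstein ring it carries injective modules to injective modules \cite{HS}. Marley \cite{M} studied which other rings share this property and obtained two main theorems. The first says what must be added to recover the Gorenstein condition.

\begin{thm}[Marley]\label{A}
The ring $R$ is Gorenstein if and only if $F_R(E)\cong E$ and $\Tor_i^R(R^f,E)=0$ for $1\le i\le \depth R$.
\end{thm}

The second settles the question in dimension one.

\begin{thm}[Marley]\label{B}
If $\dim R=1$, then each of these conditions implies the others:
\begin{enumerate}[(a)]
\item $F_R(E)$ is injective;
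\item every injective $R$-module $I$ satisfies $F_R(I)\cong I$;
\item $R$ is Cohen-Macaulay, and there is a canonical ideal $\omega$ of $R$ with $\omega^{[p]}\cong\omega$.
\end{enumerate}
\end{thm}

As Marley points out, when the Frobenius map is finite these statements are dual to results of Goto \cite[Theorem 1.1 and Lemma 2.6]{G}. Dibaei, Eghbali and Khalatpour \cite[Theorem 3.2]{DEK} extend parts of Theorem \ref{B} to higher dimension, taking the results of \cite{M} as input. Divaani-Aazar and Eghbali \cite{DE} carry other results of \cite{M} over to contracting endomorphisms. The only earlier proofs we know of the two theorems in full generality are those of \cite{M}.

Those proofs rest on three general results (numbered as in the arXiv version):
\begin{itemize}
\item If $F_R(E)$ is injective, it is isomorphic to $E$ \cite[Proposition 3.2]{M}.
\item If $F_R(E)$ is injective and $R$ is a quotient of a Gorenstein ring, then $F_R$ preserves all injectives \cite[Theorem 3.9]{M}.
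\item If $F_R(E)$ is injective, $R$ has no embedded primes \cite[Proposition 3.10]{M}.
\end{itemize}
Between them, these use the Cohen structure theorem, Kunz's flatness theorem, canonical modules of rings that are not Cohen-Macaulay, duality for a finite Frobenius map, and ascent and descent along an extension of the residue field. We need none of the three results and none of these tools.

In Section 3 we show in a few lines that if $\depth R=0$ and $F_R(E)$ is injective, then $R$ is a direct summand of an injective module (Proposition \ref{zero}). Theorem \ref{A} follows by induction on the depth, using one long exact sequence. In Section 4 we prove Theorem \ref{B} by applying the same proposition twice: to $R$, which shows that $R$ is Cohen-Macaulay, and at the minimal primes of $\hat R$, which produces the canonical ideal.

Section 2 records the textbook facts we use. The ideas borrowed from earlier work are identified where they occur.

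\section{Background on the Frobenius functor and canonical modules}

We keep the notation of the introduction, and write $(-)^\vee=\Hom_R(-,E)$. We use Matlis duality freely, as well as the fact that every injective module is a direct sum of modules $E_R(R/P)$ with $P$ prime; see \cite[\S3.2]{BH}. For an ideal $J$ and $q=p^e$, the ideal generated by the $q$th powers of the elements of $J$ is written $J^{[q]}$.

The functor $F_R$ is extension of scalars along a ring homomorphism. It is therefore right exact and commutes with direct sums and tensor products, and its iterates satisfy $F_R^e(R/J)\cong R/J^{[q]}$. Since every ring homomorphism $R\to S$ commutes with taking $p$th powers, there is a natural isomorphism
\begin{equation}\label{base}
F_S(S\otimes_RM)\cong S\otimes_RF_R(M).
\end{equation}
For a multiplicative set $U$, the map $r\otimes a\mapsto ra^p$ identifies $F_R(R_U)$ with $R_U$.

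\begin{lemma}\label{sum}
If $F_R(E)$ is injective, then each $F_R^e(E)$ is a direct sum of copies of $E$, and $F_{\hat R}(E)$ is an injective $\hat R$-module.
\end{lemma}
\begin{proof}
If $m^j$ kills $u\in E$, then $(m^j)^{[p]}$ kills $r\otimes u$ for all $r$. So the injective module $F_R(E)$ is supported only at $m$, and is a direct sum of copies of $E$. The first claim follows by iterating. The second follows from \eqref{base}, because $\hat R\otimes_RE\cong E$ is the injective hull of the residue field of $\hat R$.
\end{proof}

For the rest of this section, $R$ is Cohen-Macaulay of dimension $d$ and $H=H^d_m(R)$. Recall that $M\otimes_RH\cong H^d_m(M)$ for every module $M$. The next lemma and its proof are standard; compare \cite[Lemma 2.2]{M}.

\begin{lemma}\label{cech}
We have $F_R(H)\cong H$ and $\Tor_i^R(R^f,H)=0$ for $i>0$.
\end{lemma}
\begin{proof}
The \v Cech complex $C$ on a system of parameters is a flat resolution of $H$, and the identifications $F_R(R_U)\cong R_U$ give $F_R(C)\cong C$.
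\end{proof}

A {\it canonical module} is a finitely generated module $\omega$ with $\hat R\otimes_R\omega\cong H^\vee$, and a {\it canonical ideal} is an ideal that is a canonical module. The following facts can be found in \cite[\S\S3.3 and 3.5]{BH}.

\begin{prop}\label{canon}
A complete Cohen-Macaulay local ring has a canonical module, and a Gorenstein local ring is its own canonical module. If $\omega$ is a canonical module of the Cohen-Macaulay ring $R$, then:
\begin{enumerate}[(a)]
\item $\omega$ is maximal Cohen-Macaulay and unique up to isomorphism;
\item for each minimal prime $P$, the module $\omega_P$ is isomorphic to $E_R(R/P)$, the injective hull of the residue field of $R_P$;
\item $\omega\otimes_RH\cong H^d_m(\omega)\cong E$;
\item $M\cong\Hom_R(\Hom_R(M,\omega),\omega)$ for every maximal Cohen-Macaulay module $M$.
\end{enumerate}
\end{prop}

\section{Rings for which $F_R(E)$ is injective}

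Both theorems depend on the following proposition. The idea of applying $F_R^e$ to a quotient of $E$ comes from the proof of \cite[Proposition 3.10]{M}.

\begin{prop}\label{zero}
If $\depth R=0$ and $F_R(E)$ is injective, then $R$ is Artinian and Gorenstein.
\end{prop}
\begin{proof}
Since $E$ is Artinian, $m^cE=m^{c+1}E$ for some $c$. Then $m^cN=m^{c+1}N$ for every quotient $N$ of a direct sum of copies of $E$. Fix $q=p^e>c$. The Matlis dual of an embedding $R/m\to R$ is a surjection $E\to R/m$, and applying $F_R^e$ gives a surjection
$$F_R^e(E)\longrightarrow R/m^{[q]}.$$
By Lemma \ref{sum} we may take $N=R/m^{[q]}$, which gives
$$m^c\subseteq m^{c+1}+m^{[q]}=m^{c+1}.$$
By Nakayama's lemma $m^c=0$. Hence $R$ is Artinian and $m^{[q]}=0$. The surjection above now has target $R$, so it splits. Thus $R$ is a summand of the injective module $F_R^e(E)$, and is Gorenstein.
\end{proof}

Like Marley, we reduce Theorem \ref{A} to depth zero. We do so one element at a time, using the familiar change of rings argument behind Rees's lemma.

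\begin{lemma}\label{reduce}
Let $x\in m$ be a non-zero-divisor, let $S=R/xR$, and let $E_S=(0:_Ex)$ be the injective hull of the residue field of $S$. For each $i\ge0$ there is an exact sequence of $R$-modules
$$\Tor_{i+1}^R(R^f,E)\to\Tor_i^S(S^f,E_S)\to\Tor_i^R(R^f,E)\xrightarrow{\,x\,}\Tor_i^R(R^f,E).$$
\end{lemma}
\begin{proof}
Let $L$ be a free resolution of $E$ and put $\bar L=L/xL$. Since $xE=E$, the only nonzero homology of $\bar L$ is $H_1(\bar L)\cong E_S$. In particular $\bar L_1\to\bar L_0$ is a split surjection; let $Z$ be its kernel. Then $\bar L$ is the direct sum of a contractible complex and the complex
$$\cdots\to\bar L_3\to\bar L_2\to Z\to0,$$
which is a projective resolution of $E_S$ over $S$ beginning in degree one. Therefore $H_{i+1}(F_S(\bar L))\cong\Tor_i^S(S^f,E_S)$. The complex $F_R(L)$ consists of free modules, so \eqref{base} gives an exact sequence of complexes
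$$0\to F_R(L)\xrightarrow{\,x\,}F_R(L)\to F_S(\bar L)\to0.$$
Its long exact homology sequence contains the sequence we want.
\end{proof}

We can now prove Theorem \ref{A}, together with a variant suited to induction.

\begin{thm}\label{gor}
Put $t=\depth R$. These conditions are equivalent:
\begin{enumerate}[(a)]
\item $R$ is Gorenstein;
\item $F_R(E)\cong E$, and $\Tor_i^R(R^f,E)=0$ for $1\le i\le t$;
\item $F_R(E)$ is injective, and $\Tor_i^R(R^f,E)=0$ for $1\le i\le t$.
\end{enumerate}
\end{thm}
\begin{proof}
If $R$ is Gorenstein then $E\cong H^t_m(R)$, so (a) implies (b) by Lemma \ref{cech}. Clearly (b) implies (c).

We prove that (c) implies (a) by induction on $t$. The case $t=0$ is Proposition \ref{zero}. If $t>0$, choose $x$ and $S$ as in Lemma \ref{reduce}. Since $\Tor_1^R(R^f,E)=0$, the case $i=0$ of that lemma gives
$$F_S(E_S)\cong(0:_{F_R(E)}x)\cong\Hom_R(S,F_R(E)),$$
which is an injective $S$-module. The lemma also gives $\Tor_i^S(S^f,E_S)=0$ for $1\le i\le t-1$. As $\depth S=t-1$, the ring $S$ is Gorenstein by induction, and hence so is $R$.
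\end{proof}

\section{Rings of dimension one}

We begin by expressing $F_R(E)$ in terms of the canonical module. This step and the next work in any dimension. The computation in the lemma is essentially the one Marley uses for the easier direction of \cite[Theorem 4.1]{M}. Our point is that it gives the converse as well.

\begin{lemma}\label{formula}
Let $R$ be Cohen-Macaulay of dimension $d$ with canonical module $\omega$, and let $H=H^d_m(R)$.
\begin{enumerate}[(a)]
\item $F_R(E)\cong F_R(\omega)\otimes_RH$.
\item If $\omega$ is an ideal, then $\omega_P=R_P$ for every minimal prime $P$, and $F_R(E)\cong\omega^{[p]}\otimes_RH$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply $F_R$ to $E\cong\omega\otimes_RH$ and use $F_R(H)\cong H$.

For (b), Proposition \ref{canon}(b) shows that the ideal $\omega_P$ has the same length as $R_P$, so $\omega_P=R_P$. The map $F_R(\omega)\to F_R(R)=R$, whose image is $\omega^{[p]}$, is thus an isomorphism at every minimal prime. Its kernel $N$ has dimension less than $d$, so $N\otimes_RH\cong H^d_m(N)=0$. Hence $F_R(\omega)\otimes_RH\cong\omega^{[p]}\otimes_RH$.
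\end{proof}

The Matlis duals of these formulas involve only finitely generated modules, so they can be localized. When the Frobenius map is finite, there is a related description of $\Hom_R(R^f,R)$ as $\Hom_R(\omega^{[p]},\omega)$, due to Herzog \cite[Korollar 5.9]{H}; see also \cite[\S4]{DEK}.

\begin{prop}\label{ideal}
Suppose $R$ is complete and Cohen-Macaulay and $F_R(E)$ is injective. Then $R$ has a canonical ideal $\omega$, and $\Hom_R(\omega^{[p]},\omega)\cong R$.
\end{prop}
\begin{proof}
Let $\omega=H^\vee$ be the canonical module. Lemma \ref{formula}(a) and adjointness give
$$F_R(E)^\vee\cong\Hom_R(F_R(\omega),\omega).$$
The left side is a product of copies of $R$ by Lemma \ref{sum}, and the right side is finitely generated. So both are isomorphic to $R^n$ for some integer $n\ge 0$.

Let $P$ be a minimal prime. Localizing gives $\Hom_{R_P}(F_{R_P}(\omega_P),\omega_P)\cong R_P^n$. Since $\omega_P$ is the injective hull of the residue field of the Artinian ring $R_P$, Matlis duality over $R_P$ yields
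$$F_{R_P}(\omega_P)\cong\omega_P^{\oplus n}.$$
This module is injective, so $R_P$ is Gorenstein by Proposition \ref{zero}. Thus $\omega_P\cong R_P$, and the last display forces $n=1$.

The total ring of fractions $Q$ of $R$ is the product of these rings $R_P$, so $Q\otimes_R\omega\cong Q$. Being maximal Cohen-Macaulay, $\omega$ is torsion-free and therefore embeds in $Q$. After clearing denominators we may assume that $\omega$ is an ideal of $R$. Now Lemma \ref{formula}(b) and adjointness give $\Hom_R(\omega^{[p]},\omega)\cong F_R(E)^\vee\cong R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (a) follows from (b) by taking $I=E$.

Assume (a). Since $R$ is not Artinian, Proposition \ref{zero} shows that $\depth R>0$, so $R$ is Cohen-Macaulay. By Lemma \ref{sum} and Proposition \ref{ideal}, the ring $\hat R$ has a canonical ideal $J$ with $\Hom_{\hat R}(J^{[p]},J)\cong\hat R$. A nonzero ideal of a one-dimensional Cohen-Macaulay local ring is a maximal Cohen-Macaulay module, so Proposition \ref{canon}(d) gives
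$$J^{[p]}\cong\Hom_{\hat R}(\Hom_{\hat R}(J^{[p]},J),J)\cong J.$$
By Lemma \ref{formula}(b), $J$ lies in no minimal prime, so it contains a power of $m\hat R$. Hence $J=\omega\hat R$, where $\omega=J\cap R$. The completions of $\omega$ and $\omega^{[p]}$ are $J$ and $J^{[p]}\cong J$. Both ideals are therefore canonical modules of $R$, and they are isomorphic by Proposition \ref{canon}(a). This proves (c).

Assume (c), and let $H=H^1_m(R)$. By Lemma \ref{formula}(b) and Proposition \ref{canon}(c),
$$F_R(E)\cong\omega^{[p]}\otimes_RH\cong\omega\otimes_RH\cong E.$$
Every prime $P\ne m$ is minimal, so $E_R(R/P)\cong\omega_P=R_P$, and $F_R(R_P)\cong R_P$. Thus $F_R$ fixes every indecomposable injective module up to isomorphism. Since $F_R$ commutes with direct sums, (b) follows.
\end{proof}

If canonical ideals are required to be proper, replace $\omega$ in (c) by $x\omega$ for a non-zero-divisor $x\in m$. This changes nothing, since $(x\omega)^{[p]}=x^p\omega^{[p]}\cong\omega^{[p]}$.

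\end{document}
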